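\documentclass[a4paper,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Mm}{\mathsf{M}_m}
\newcommand{\Kfm}{\mathsf{K4}^{m+1}_{1}}
\newcommand{\Dia}{\Diamond}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\NExt}{\mathop{\mathsf{NExt}}}
\renewcommand{\phi}{\varphi}

\title{Adding Edges Instead of Chopping:\\ Finite Countermodels for Extensions of Stable Modal Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
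\maketitle

\begin{abstract}
Takahashi used the Subdivision Construction to show that stable rule systems, strictly stable logics, and $\Kfm$-stable logics keep the finite model property when extended by stable canonical rules or formulas of finite algebras of finite height. We give a short proof that needs no subdivision. For logics, we take a finite model of the stable logic and add edges until an infinite path starts at every point where a new axiom might fail. For rule systems, one case distinction is enough. The only tools are filtration and the local tabularity of $\K+\Box^n\bot$, and we include the proofs of both.
\end{abstract}

\section{Introduction}

A modal logic has the \emph{finite model property} (\emph{fmp}) if it is the logic of a class of finite frames or, equivalently, of finite algebras. New axioms can easily destroy this property, so it is useful to know which axioms can be added safely, and to which logics.

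Above $\mathsf{K4}$, the fmp holds for all logics of finite depth (Segerberg \cite{Seg}), all subframe logics (Fine \cite{Fine85}), and all cofinal subframe logics (Zakharyaschev \cite{Zak}). Without transitivity, Blok \cite{Blok} proved it for the union-splittings of $\NExt\K$, the lattice of all normal modal logics. It also holds for stable logics and rule systems \cite{BBI16,BBI18} and for their analogues over $\Kfm=\K+(\Box p\to\Box^{m+1}p)$ \cite{TakPre}. The last two lines of work were brought together in the following theorem. Its terminology is recalled in Section~\ref{sec:prelim}.

\begin{theorem}[Takahashi {\cite[Theorems 4.6, 4.15, and 4.21]{Tak}}]\label{thm:main}
Let $\A_i$ $(i\in I)$ be finite modal algebras of finite height, and let $D_i\subseteq A_i$. Each of the following has the fmp:
\begin{enumerate}
\item $\mathcal S+\{\rho(\A_i,D_i):i\in I\}$, where $\mathcal S$ is a stable rule system;
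\item $L+\{\epsilon(\A_i,D_i):i\in I\}$, where $L$ is a strictly stable logic and the $\A_i$ are subdirectly irreducible;
\item $L+\{\gamma^m(\A_i,D_i):i\in I\}$, where $m\geq1$, $L$ is a $\Kfm$-stable logic, and the $\A_i$ are subdirectly irreducible $\Kfm$-algebras.
\end{enumerate}
\end{theorem}

The proof in \cite{Tak} replaces the formula to be refuted by stable canonical rules and refines a finite quotient of a modal space by recursion on rank. It then establishes a preservation lemma for each of the three items. Items (2) and (3) also need the topological description of subdirectly irreducible algebras, and (3) needs a further lemma on their stable subalgebras. The only other proof we know is the step-by-step version of the same construction in \cite{TakThesis}.

Our proof uses none of these steps. It rests on two observations. A stable logic is determined by a class of finite frames to which one may add edges. And each extra axiom in (2) and (3) follows from some $\Dia^n\top$, so it holds wherever an infinite path starts. To refute $\phi$, we choose a finite model of the stable logic with a point $r$ where $\phi$ is false. We only ask that the extra axioms hold at points that are near $r$ and start no long path, where ``near'' and ``long'' are fixed in advance by $\phi$ and $m$. Such a model exists because this request amounts to a single formula. We then add edges so that every other point starts an infinite path. The same argument gives (2) and (3), and it applies to stable logics without the assumption of strictness. Item (1) is easier still.

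Several ingredients come from earlier work. Keeping the low part of a model intact while filtering the rest is the idea of Chagrov and Zakharyaschev's proof of Blok's theorem \cite[Theorem 10.54]{CZ}. Locating the boundary between the two parts in a finite filtration, and pulling its relation back at the points of infinite rank, is taken from \cite{Tak}. Remote points that see everything occur in \cite[Lemma 4.18]{Tak} and in Knudstorp's filtration \cite{Knu}. Adding edges that respect the subformulas of $\phi$ is a familiar device, recently used by Jiewertz \cite{Jie}. Our contribution is to choose a finite model \emph{first}, after which adding edges does all the work.

Section~\ref{sec:prelim} contains the definitions and the standard tools. Section~\ref{sec:edges} proves the lemma on adding edges. Section~\ref{sec:fmp} deduces Theorem~\ref{thm:main} and its consequence for degrees of Kripke incompleteness, and ends with a short proof of the Subdivision Lemma itself. Section~\ref{sec:concl} concludes.

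\section{Preliminaries}\label{sec:prelim}

For background see \cite{CZ}. All logics are normal, and $\Box$ is the primitive modality. We write $\Box^{\leq d}\phi$ for $\phi\land\Box\phi\land\dots\land\Box^d\phi$. A \emph{$P$-formula} is a formula whose variables lie in the set $P$. For $m\geq0$ put
\[
\Mm=\K+(\Box p\to\Box^{m+1}p).
\]
Thus $\mathsf M_0=\K$, and $\Mm=\Kfm$ for $m\geq1$.

\subsection{Models and algebras}

A frame $(W,R)$ validates $\Mm$ iff $R^{m+1}\subseteq R$. If $m\geq1$, any path in such a frame with more than $m$ edges can be shortened, so whatever is reachable from a point is reachable in at most $m$ steps. Paths may repeat points. We call a point \emph{endless} if an infinite path starts at it.

A modal algebra is \emph{of finite height} if $\Dia^n1=0$ for some $n$. Finite modal algebras are, up to isomorphism, the powerset algebras of finite frames, with $\Dia a=R^{-1}[a]$. In general, an $\Mm$-algebra is the algebra of clopen sets of its dual modal space (descriptive frame), and the relation of that space satisfies $R^{m+1}\subseteq R$. So a valuation in the algebra is a Kripke model whose truth sets are clopen.

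For a model $\M$, let $\Alg_P(\M)$ be the algebra of truth sets of $P$-formulas. It validates a formula $\sigma$ iff all $P$-formulas that are substitution instances of $\sigma$ are true throughout $\M$.

A \emph{rule} is a pair $\Gamma/\Delta$ of finite sets of formulas. A valuation in an algebra \emph{refutes} it if every member of $\Gamma$, and no member of $\Delta$, gets the value $1$. A \emph{rule system} is the set of rules valid in some class of algebras; this agrees with the syntactic definition \cite{BBI16}. It has the fmp if the class can be taken to consist of finite algebras.

\subsection{Filtration and local tabularity}

The first tool is the usual filtration when $m=0$, and goes back to Gabbay \cite{Gab} when $m\geq1$.

\begin{lemma}\label{lem:filt}
Let $(W,R,V)$ be a model on an $\Mm$-frame and $\Theta$ a finite subformula-closed set. There are an $\Mm$-frame $(F,Q)$ with $|F|\leq2^{(m+1)|\Theta|}$ and a surjection $f\colon W\to F$, with fibres definable by formulas, such that:
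\begin{enumerate}
\item[(a)] $xRy$ implies $f(x)Qf(y)$;
\item[(b)] if $\Box\psi\in\Theta$, $x\models\Box\psi$, and $f(x)Qf(y)$, then $y\models\psi$;
\item[(c)] under the valuation $p\mapsto f[V(p)]$, we have $x\models\psi$ iff $f(x)\models\psi$ for all $\psi\in\Theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f$ identify the points that agree on $\Box^i\psi$ for all $\psi\in\Theta$ and $0\leq i\leq m$. Put $Q_0=\{(f(x),f(y)):xRy\}$ and $Q=\bigcup_{k\geq0}Q_0^{km+1}$. Then $Q^{m+1}\subseteq Q$, and (a) holds. If $\Box\psi\in\Theta$, the formulas $\psi,\Box\psi,\dots,\Box^{m+1}\psi$ are constant on fibres, so a $Q_0$-step leads from $\Box^{i+1}\psi$ to $\Box^i\psi$ for $0\leq i\leq m$. Since $\Box\psi$ implies $\Box^{m+1}\psi$, the truth of $\Box\psi$ survives $m$ such steps, and hence $km$ of them. One more step gives $\psi$. This proves (b), and (c) follows from (a) and (b) by induction on $\psi$.
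\end{proof}

The second tool is the well-known local tabularity of $\K+\Box^n\bot$ (see, e.g., \cite{She}). Call two formulas \emph{$n$-equivalent} if, in every model, they agree at all points satisfying $\Box^n\bot$.

\begin{lemma}\label{lem:tab}
If $P$ is finite, there are only finitely many $P$-formulas up to $n$-equivalence. In particular, $\Alg_P(\M)$ is finite whenever $\Box^n\bot$ is true throughout $\M$.
\end{lemma}

\begin{proof}
All formulas are $0$-equivalent. If $\psi$ and $\chi$ are $n$-equivalent, then $\Box\psi$ and $\Box\chi$ are $(n+1)$-equivalent. Every $P$-formula is a Boolean combination of variables and boxed formulas, so the claim follows by induction on $n$.
\end{proof}

\subsection{Stability, stable canonical rules, and stable canonical formulas}

A Boolean homomorphism $h\colon\A\to\B$ is \emph{stable} if $\Dia h(a)\leq h(\Dia a)$ for all $a$. Iterating gives $\Dia^n1\leq h(\Dia^n1)$, and therefore
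\begin{equation}\label{eq:height}
\Dia^n1=0\text{ in }\A\quad\Longrightarrow\quad\Dia^n1=0\text{ in }\B.
\end{equation}
If $h$ is injective, $\A$ is a \emph{stable subalgebra} of $\B$. For example, apply Lemma~\ref{lem:filt} to a valuation in $\B$. By (a), the map $f^{-1}$ makes the algebra of $(F,Q)$ a stable subalgebra of $\B$.

A rule system is \emph{stable} if its class of algebras is closed under stable subalgebras. A logic is \emph{strictly stable} if its class of subdirectly irreducible algebras is closed under finite stable subalgebras. It is \emph{$\Kfm$-stable} if it is the logic of a class of $\Kfm$-algebras closed under those stable subalgebras that validate $\Kfm$. One definition covers both kinds of logics.

\begin{definition}
A logic is \emph{$m$-stable} if it is the logic of a class $\mathcal K$ of $\Mm$-algebras containing every finite $\Mm$-algebra that is a stable subalgebra of a member of $\mathcal K$.
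\end{definition}

A $\Kfm$-stable logic is plainly $m$-stable. A strictly stable logic is $0$-stable, since every logic is the logic of its subdirectly irreducible algebras. The stable logics of \cite{BBI18} are $0$-stable as well.

\begin{lemma}\label{lem:class}
Every $m$-stable logic $L$ is the logic of a class $\mathcal C$ of finite $\Mm$-frames with the following property: if $(W,R)\in\mathcal C$ and $(W,R')$ is an $\Mm$-frame with $R\subseteq R'$, then $(W,R')\in\mathcal C$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ consist of the finite frames whose algebras lie in $\mathcal K$. They validate $L$. A formula outside $L$ is refuted in a member of $\mathcal K$ and so, by filtration, in a member of $\mathcal C$. If $R\subseteq R'$, the identity map is a stable embedding of the algebra of $(W,R')$ into that of $(W,R)$.
\end{proof}

Let $\A$ be a finite modal algebra and $D\subseteq A$. The \emph{stable canonical rule} $\rho(\A,D)$ is $\Gamma/\Delta$, where $\Delta=\{p_a:a\neq1\}$ and $\Gamma$ consists of the formulas
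\[
p_a\lor p_b\leftrightarrow p_{a\lor b},\quad
\lnot p_a\leftrightarrow p_{\lnot a},\quad
\Dia p_a\to p_{\Dia a},\quad
p_{\Dia c}\to\Dia p_c\qquad(a,b\in A,\ c\in D).
\]
Suppose $\Dia^{n+1}1=0$ in $\A$, and let $m\geq1$. The \emph{stable canonical formulas} are
\begin{align*}
\epsilon(\A,D)&=\Big(\Box^{n+1}\bot\land\bigwedge_{\alpha\in\Gamma}\Box^{\leq n}\alpha\Big)\to\bigvee_{\beta\in\Delta}\Box^{\leq n}\beta,\\
\gamma^m(\A,D)&=\bigwedge_{\alpha\in\Gamma}\Box^{\leq m}\alpha\to\bigvee_{\beta\in\Delta}\Box^{\leq m}\beta.
\end{align*}
The next lemma is all that we need to know about them.

\begin{lemma}\label{lem:shallow}
Let $\A$ be finite with $\Dia^{n+1}1=0$.
\begin{enumerate}
\item Every algebra refuting $\rho(\A,D)$ is of finite height.
\item The formula $\Dia^{n+1}\top\to\epsilon(\A,D)$ is valid in all frames, and $\Dia^{n+1}\top\to\gamma^m(\A,D)$ is valid in all $\Mm$-frames.
\end{enumerate}
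\end{lemma}

\begin{proof}
If a valuation $V$ in $\B$ gives every member of $\Gamma$ the value $1$, then $a\mapsto V(p_a)$ is a stable homomorphism, so $\Dia^{n+1}1=0$ in $\B$ by \eqref{eq:height}. This proves (1). The claim about $\epsilon$ is immediate. If $\gamma^m(\A,D)$ fails at a point $x$ of a model on an $\Mm$-frame, then $\Gamma$ is true within $m$ steps of $x$, that is, throughout the submodel generated by $x$. Taking for $\B$ the powerset algebra of its frame, we get $x\models\Box^{n+1}\bot$.
\end{proof}

\section{Adding edges}\label{sec:edges}

\subsection{Adding edges: intuition}

We want to make points endless without changing the truth value of $\phi$ at a given point $r$. Points far from $r$ are easy to handle: $\phi$ cannot inspect their successors, so we let them see everything. A point near $r$ may start a long path. Two points on that path then look the same to a filtration, and the edges that the filtration permits will close a cycle.

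\begin{example}
Let $m=1$ and $\phi=\Box\bot$. Take a strict linear order on $200$ points with least point $r$. The axiom $\Box^{101}\bot\to\Box^{100}\bot$ fails at an immediate successor of $r$ in the accessibility relation, namely the point with exactly $100$ points above it. The filtration of Lemma~\ref{lem:filt} merges the first $198$ points into one reflexive point, so it permits turning them into a cluster. After we do so, the frame is still transitive, $\phi$ is still false at $r$, and the axiom holds everywhere. The last two points, whose paths are short, have not been touched.
\end{example}

\subsection{Adding edges: the formal argument}

Fix $m\geq0$ and a formula $\phi$, and let $\Theta$ be its set of subformulas. Put
\[
N=2^{(m+1)|\Theta|},\qquad d=\max(m,\text{modal depth of }\phi).
\]

\begin{lemma}[Edge Lemma]\label{lem:edge}
Let $\M=(W,R,V)$ be a model on an $\Mm$-frame that refutes $\phi$ at $r$, and let $Z$ be the set of points reachable from $r$ in at most $d$ steps. There is a model $\M'=(W,R',V)$ on an $\Mm$-frame, with $R\subseteq R'$, such that:
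\begin{enumerate}
\item $\M'$ refutes $\phi$ at $r$;
\item every point that is not endless in $\M'$ lies in $Z$, generates the same submodel in $\M$ and $\M'$, and satisfies $\Box^N\bot$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: remote points.} Put
\[
R_1=R\cup\big((W\setminus Z)\times W\big),\qquad\M_1=(W,R_1,V).
\]
The points of $Z$ keep their successors, so $\M_1$ refutes $\phi$ at $r$. Also $R_1^{m+1}\subseteq R_1$. This is trivial for $m=0$. For $m\geq1$, the set $Z$ is closed under $R$ because $d\geq m$. Hence an $R_1$-path either is an $R$-path or starts at a point that sees everything.

\emph{Step 2: long paths.} Let $f\colon W\to(F,Q)$ be the filtration of $\M_1$ for $\Theta$ given by Lemma~\ref{lem:filt}, so that $|F|\leq N$. Put
\[
Y=\{x:f(x)\text{ is not endless}\},\qquad
R'=R_1\cup\{(x,y):x\notin Y\text{ and }f(x)Qf(y)\}.
\]
By (a), $f$ maps $R'$-edges to $Q$-edges, so $Y$ is closed under $R'$. Consider an $R'$-path with $m+1$ edges from $x$ to $y$. If $x\in Y$, it is an $R_1$-path, so $xR_1y$. If $x\notin Y$, its image is a $Q$-path, so $f(x)Qf(y)$. In both cases $xR'y$, and thus $(W,R')$ is an $\Mm$-frame.

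By induction, each formula in $\Theta$ has the same truth set in $\M_1$ and $\M'$: a true box stays true by (b), and a false box stays false because $R_1\subseteq R'$. This proves (1).

Every $x\notin Y$ is endless in $\M'$. Indeed, take an infinite $Q$-path from $f(x)$ and choose any preimages of its points, beginning with $x$. They lie outside $Y$, so they form an $R'$-path. It remains to consider the points of $Y$. We have $Y\subseteq Z$, since a point outside $Z$ is $R_1$-reflexive and so has a $Q$-reflexive image. Hence neither step gave a point of $Y$ a new successor, and each $x\in Y$ generates the same submodel in $\M$ and $\M'$. Finally, $x\models\Box^N\bot$: the image of a path with $N$ edges from $x$ would repeat a point of $F$, making $f(x)$ endless. This proves (2).
\end{proof}

\section{Finite model property by adding edges}\label{sec:fmp}

\subsection{Extensions of stable rule systems}

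For rule systems, even the Edge Lemma is unnecessary.

\begin{theorem}\label{thm:rules}
Let $\mathcal S$ be a stable rule system, and let $\mathcal R$ be a set of rules that can be refuted only in algebras of finite height. Then $\mathcal S+\mathcal R$ has the fmp.
\end{theorem}

\begin{proof}
Let $\rho\notin\mathcal S+\mathcal R$, and take a valuation refuting $\rho$ in an algebra $\B$ that validates $\mathcal S+\mathcal R$. Filtration for the subformulas of $\rho$, with $m=0$, gives a finite stable subalgebra $\A$ of $\B$ that refutes $\rho$. By stability, $\A$ validates $\mathcal S$. If $\A$ is not of finite height, it also validates $\mathcal R$, and we are done. Otherwise $\B$ is of finite height by \eqref{eq:height}. The values of the variables of $\rho$ then generate a finite subalgebra of $\B$ by Lemma~\ref{lem:tab}. This subalgebra validates $\mathcal S+\mathcal R$ and refutes $\rho$.
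\end{proof}

\subsection{Extensions of stable logics}

Call a formula $\sigma$ \emph{shallow over $L$} if $\Dia^n\top\to\sigma\in L$ for some $n$. In the next theorem the set $\Sigma$ may be infinite, and $n$ may depend on $\sigma$.

\begin{theorem}\label{thm:logics}
Let $m\geq0$, let $L$ be an $m$-stable logic, and let $\Sigma$ be a set of formulas that are shallow over $L$. Then $L'=L+\Sigma$ has the fmp.
\end{theorem}

\begin{proof}
Let $\phi\notin L'$, let $P$ be its set of variables, and let $N$ and $d$ be as in the Edge Lemma. By Lemma~\ref{lem:tab}, there are finitely many $P$-formulas in $L'$ such that every $P$-formula in $L'$ is $N$-equivalent to one of them. Let $\delta\in L'$ be their conjunction. Then, in any model,
\begin{equation}\label{eq:delta}
\text{a point satisfying $\Box^N\bot\land\delta$ satisfies every $P$-formula in $L'$.}
\end{equation}
Since $\Box^{\leq d}\delta\in L'$ and $\phi\notin L'$, we have $\Box^{\leq d}\delta\to\phi\notin L$. So, with $\mathcal C$ as in Lemma~\ref{lem:class}, some model $\M$ on a frame in $\mathcal C$ has a point $r$ satisfying $\Box^{\leq d}\delta\land\lnot\phi$. The Edge Lemma turns $\M$ into a model $\M'$ that refutes $\phi$. Its frame is again in $\mathcal C$, so it is finite and validates $L$.

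Let the $P$-formula $\sigma'$ be a substitution instance of some $\sigma\in\Sigma$, and let $x$ be a point of $\M'$. If $x$ is endless, then $x\models\sigma'$, because $\Dia^n\top\to\sigma'\in L$ for some $n$. If not, then $x$ satisfies $\Box^N\bot\land\delta$ by item (2) of the Edge Lemma, so $x\models\sigma'$ by \eqref{eq:delta}. Therefore the finite algebra $\Alg_P(\M')$ validates both $L$ and $\Sigma$, and it refutes $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Item (1) follows from Theorem~\ref{thm:rules} and Lemma~\ref{lem:shallow}(1). In items (2) and (3), the logic $L$ is $m$-stable, with $m=0$ in (2). It is the logic of a class of $\Mm$-frames by Lemma~\ref{lem:class}, so the extra axioms are shallow over $L$ by Lemma~\ref{lem:shallow}(2). Now apply Theorem~\ref{thm:logics}.
\end{proof}

\subsection{Degrees of Kripke incompleteness}

The \emph{degree of Kripke incompleteness} of $L'$ in $\NExt L$ is the number of extensions of $L$ that have the same Kripke frames as $L'$. For our logics it can be computed without the theory of splittings.

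\begin{corollary}\label{cor:degree}
The logic $L'$ of Theorem~\ref{thm:logics} has degree $1$ in $\NExt L$.
\end{corollary}

\begin{proof}
Let $L''\supseteq L$ have the same frames as $L'$. Then $L''\subseteq L'$, since $L'$ has the fmp. Suppose that some $\sigma\in\Sigma$ is not in $L''$, and let $P$ be its set of variables. A point of the canonical model of $L''$ refutes $\sigma$. As $\sigma$ is shallow, some $\Box^n\bot$ holds at this point, and hence throughout the submodel $\M$ that it generates. By Lemma~\ref{lem:tab}, $\Alg_P(\M)$ is finite. It is thus the algebra of a frame validating $L''$ but not $L'$, a contradiction. So $L''=L'$.
\end{proof}

The union-splittings of $\NExt\K$ are axiomatized by formulas $\epsilon(\A,A)$ \cite{Blok}. For $m\geq1$, the union-splittings of $\NExt\Kfm$ given by finite subdirectly irreducible algebras $\A$ of finite height are axiomatized by the formulas $\gamma^m(\A,A)$ \cite{TakPre}. Taking $L=\Mm$, we recover Blok's theorem that the former have the fmp and degree $1$, and the corresponding result for the latter \cite[Corollary 4.25]{Tak}.

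\subsection{The Subdivision Lemma revisited}

We have not used the Subdivision Lemma \cite[Lemma 3.6]{Tak}, but it too follows quickly from Lemma~\ref{lem:tab}. A map $f$ between modal spaces is \emph{stable} if it is continuous and preserves edges. It satisfies the \emph{closed domain condition} (CDC) for $D$ if $x$ has a successor in $f^{-1}[D]$ whenever $f(x)$ has a successor in $D$. In a finite frame, the endless points are the points of rank $\omega$ in the sense of \cite{Tak}.

\begin{proposition}
Let $f$ be a stable map from a modal space $(X,R)$ onto a finite frame $(F,Q)$. There are a finite frame $(F',Q')$ and stable surjections $f'\colon X\to F'$ and $g\colon F'\to F$ with $f=g\circ f'$ such that:
\begin{enumerate}
\item if $f'(x)$ is not endless and $f'(x)Q't$, then $t=f'(y)$ for some successor $y$ of $x$;
\item $g$ restricts to an isomorphism between the subframes of endless points;
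\item $g$ satisfies CDC for every $D\subseteq F$ for which $f$ does.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $U$ be the set of points of $F$ that are not endless. Then $Y=f^{-1}[U]$ is closed under $R$, and its points satisfy $\Box^{|F|}\bot$. Let $P=\{p_w:w\in F\}$, with $p_w$ true exactly on $f^{-1}(w)$. Identify two points of $Y$ if they satisfy the same $P$-formulas, and two points outside $Y$ if they have the same image under $f$. By Lemma~\ref{lem:tab} there are finitely many classes, each defined by a $P$-formula and hence clopen. Let $f'\colon X\to F'$ be the quotient map and $g$ the induced map. If $g(s)\in U$, put $sQ't$ iff some point of $s$ sees some point of $t$. If $g(s)\notin U$, put $sQ't$ iff $g(s)Qg(t)$.

Both maps are stable because $f$ is. The classes outside $Y$ form a copy of the subframe $F\setminus U$, so they are endless. No other class is endless, since $g$ is stable. This gives (2). For (1), note that $x\in Y$, and let $\chi$ define $t$. Some point in the class of $x$ satisfies $\Dia\chi$, and so $x$ does. For (3), let $g(f'(x))=f(x)$ have a successor in $D$. Then $xRy$ for some $y$ with $f(y)\in D$, and $f'(y)$ is a successor of $f'(x)$ in $g^{-1}[D]$.
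\end{proof}

\section{Conclusions and future work}\label{sec:concl}

The proof of Theorem~\ref{thm:main} needs only that the base logic or rule system tolerates additional edges and that the extra axioms or rules can fail only at bounded height. The closed domains $D_i$ and the subdirect irreducibility of the $\A_i$ play no role. We have not revisited the characterizations of these systems as union-splittings, for which see \cite{Tak}.

The Edge Lemma uses the shape of the condition $R^{m+1}\subseteq R$, which asks for a single edge leaving the first point of a path. The fmp is now known for all logics $\K+(\Box^kp\to\Box^lp)$ \cite{Gab,Knu,Jie}. We leave open whether it survives the addition of shallow axioms to all of them.

\end{document}
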